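# A short proof of canonicity for higher inductive types in $(\infty,1)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Uemura's canonicity theorem for higher inductive types in $(\infty,1)$-categories. We show that a structure-preserving functor out of the initial $(\infty,1)$-category with higher inductive types is initial among all left exact functors. Canonicity then follows from the Yoneda lemma. The proof consists of two inductions on signatures and uses no $(\infty,2)$-category theory.

## 1 Introduction

A *higher inductive type* is generated by constructors for points and for paths [14]. Examples are spheres, pushouts, truncations and the natural numbers. *Canonicity* says that the constructors account for all closed elements of such a type. Higher inductive types have been modeled in model categories [8] and in cubical sets [2]. Uemura [13] defined finitary higher inductive types in any $(\infty,1)$-category with finite limits, as pullback-stable initial algebras, and proved canonicity in the following form.

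**Theorem** (Theorem 5.3; [13, Theorem 6.5]). *Let $C$ be initial among $(\infty,1)$-categories with higher inductive types. Then the functor $\Gamma=\mathrm{Hom}(1,-)$ from $C$ to spaces is a morphism of $(\infty,1)$-categories with higher inductive types.*

The proof in [13], the only earlier one we know, has three steps.

1. Spaces have higher inductive types. This is deduced from a universal property of the $(\infty,1)$-category of finite limit theories, which comes from the theory of $\infty$-type theories [10].
2. Comma categories inherit higher inductive types. This uses comma objects in a presentable $(\infty,2)$-category of metatheories with semantics.
3. The Freyd cover makes $\Gamma$ a retract of a structure-preserving functor. Such functors are closed under retracts, by the $2$-functoriality of the semantics.

We prove the first two statements directly, by induction on signatures. The inductions need only calculations with hom spaces and two standard facts about presentable categories. We replace the third step by the following stronger result, whose proof takes one paragraph.

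**Theorem** (Theorem 5.2). *Let $C$ be as above and let $D$ have higher inductive types. The unique functor $C\to D$ preserving higher inductive types is initial among functors preserving finite limits.*

When $D$ is the category of spaces, $\Gamma$ has the same universal property, and canonicity follows. From [13] we take only the definitions. Its finitary presentability theorem is neither used nor reproved.

Several ideas come from earlier work. Canonicity by gluing is due to Freyd (see [7], and [12] for homotopy type theory), and its use in this setting to Uemura. Induction on signatures is the method of Kaposi, Kovács and Altenkirch [4, 5]. Deducing initiality from comma objects is a known argument for ordinary categories; compare Ramesh [11]. The calculation in Lemma 2.2 is familiar from natural models [1]. That lemma and the foundational statements 3.2–3.5 have counterparts in [13] and are included for completeness.

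Section 2 contains the categorical lemmas. Section 3 recalls the definitions and derives the induction principle. Section 4 applies it to spaces. Section 5 applies it to comma categories and proves canonicity.

## 2 Preliminaries

From now on, categories are $(\infty,1)$-categories, spaces are called *types*, and $\mathbf{Type}$ is the category of small types. A *lex* category has finite limits, and a *lex* functor preserves them. We write $\Sigma_{i:X}$ and $\Pi_{i:X}$ for colimits and limits indexed by a type $X$.

A functor $A\colon C^{\mathrm{op}}\to\mathbf{Cat}$ is an *indexed category*. Reindexing along $f\colon y\to x$ is written $f^*a$ or $a|_y$. The total category $\int A$ has as objects the pairs $(x,a)$ with $a\in A(x)$, and
$$\mathrm{Hom}((x,a),(x',a'))\simeq\Sigma_{f\colon x\to x'}\mathrm{Hom}(a,f^*a').\tag{1}$$

If $F\colon C\to\mathbf{Type}$ is lex, then $\mathrm{Nat}(\Gamma,F)\simeq F(1)$ is contractible. Thus
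$$\Gamma=\mathrm{Hom}(1,-)\text{ is the initial lex functor }C\to\mathbf{Type}.\tag{2}$$

A kind of structure is *essentially algebraic* if there is a small lex category $L$ such that its instances, in each universe, are the lex functors from $L$ to types. By (2), it then has a small instance that is initial in every universe.

Lex categories can be presented by generators and relations [9, Proposition 5.3.6.2]. So one may specify such a structure by successively adjoining types, adjoining maps between finite limits of earlier data, identifying maps, and inverting maps. This covers categories (as complete Segal types), functors, and small diagrams of these. It also covers the existence of objects with a universal property: adjoin a map choosing the object and its universal morphism, and invert the induced map of hom types. The choice is unique, and the resulting morphisms are the functors preserving these objects.

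### 2.1 Presentable categories

We use two facts from [9].

- A category is presentable if and only if it is equivalent to the category of $W$-local objects in $\mathrm{Fun}(I,\mathbf{Type})$, for a small category $I$ and a small set $W$ of morphisms. It then has small colimits [9, 5.5.1.1, 5.5.4.2, 5.5.4.15].
- Presentable categories and right adjoints form a subcategory $\mathbf{Pr}^R$ of the category of large categories that is closed under small limits [9, 5.5.2.9, 5.5.3.18].

For a category $A$, let $\mathrm{Fam}(A)=\int_{X\in\mathbf{Type}}\mathrm{Fun}(X,A)$. By (1),
$$\mathrm{Hom}((X,a),(Y,b))\simeq\Pi_{i:X}\Sigma_{j:Y}\mathrm{Hom}(a_i,b_j).\tag{3}$$
Let $\mathbf{Type}_*$ be the category of pointed types.

**Lemma 2.1.** *Let $A$ and $B$ be presentable.*

1. *$\mathrm{Fam}(A)$ is presentable. The projection $\mathrm{Fam}(A)\to\mathbf{Type}$ and the evaluation $\mathrm{Fam}(A)\times_{\mathbf{Type}}\mathbf{Type}_*\to A$ are right adjoints.*
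2. *Let $\sigma\colon B\to\mathbf{Type}$ be a functor. If $h\colon B\times_{\mathbf{Type}}\mathbf{Type}_*\to A$ is a right adjoint, then so is the functor $\hat h\colon B\to\mathrm{Fam}(A)$ given by $\hat h(b)=(\sigma b,h(b,-))$.*

*Proof.* (1) Present $A$ by $I$ and $W$. An $X$-indexed family in $\mathrm{Fun}(I,\mathbf{Type})$ is a functor $I\to\mathbf{Type}/X$, so
$$\mathrm{Fam}(\mathrm{Fun}(I,\mathbf{Type}))\simeq\mathrm{Fun}(I^{\triangleright},\mathbf{Type}).$$
By (3), $\mathrm{Fam}(A)$ consists of the objects local for the morphisms in $W$, viewed as morphisms of one-element families. It is therefore presentable. Again by (3), the two left adjoints send $X$ to the constant $X$-indexed family at the initial object, and $a$ to the pointed family $(1,a)$.

(2) Let $L$ be the left adjoint of $h$, and let $\pi$ be the projection to $B$. Since $\pi$ is a left fibration,
$$\Sigma_{j:\sigma b}\mathrm{Hom}(a,h(b,j))\simeq\Sigma_{j:\sigma b}\mathrm{Hom}(La,(b,j))\simeq\mathrm{Hom}(\pi La,b).$$
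By (3), $(X,a)\mapsto\operatorname{colim}_{i:X}\pi La_i$ is left adjoint to $\hat h$. ∎

### 2.2 Lex universes

A morphism $u\colon\tilde U\to U$ in a lex category $V$ is a *lex universe* if the following hold.

- The functor $-\times_U\tilde U\colon V/U\to V$ has a right adjoint $\mathrm{Fam}$. We write $\mathrm{ev}$ for the counit and $\hat h$ for the transpose of $h$.
- It is *univalent*: for every $s$, pulling back $u$ embeds $\mathrm{Hom}(s,U)$ into the type of objects of $V/s$. Equivalently, $U\to\mathrm{Eq}(u)$ is invertible, where $\mathrm{Eq}(u)$ is the object of equivalences between fibers of $u$, built from finite limits and $\mathrm{Fam}$ (see [3]).
- The identity of $1$, the composite $\mathrm{ev}^*\tilde U\to\mathrm{Fam}(U)\times_U\tilde U\to\mathrm{Fam}(U)$, and the diagonal of $u$ are pullbacks of $u$.

We call the three classifying morphisms $1\to U$, $\mathrm{Fam}(U)\to U$ and $\tilde U\times_U\tilde U\to U$ the *type formers*.

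For a lex category $C$, let $R(x)=C/x$, and let $\tilde R(x)$ be the category of objects of $C/x$ equipped with a section. Both are indexed by pullback.

**Lemma 2.2.** *The projection $\tilde R\to R$ is a lex universe in $\mathrm{Fun}(C^{\mathrm{op}},\mathbf{Cat})$. For $\sigma\colon B\to R$ and $h\colon B\times_R\tilde R\to A$, we have*
$$\mathrm{Fam}(A)(x)=\int_{w\in C/x}A(w),\qquad\mathrm{ev}(w,a,s)=s^*a,\qquad\hat h(b)=\big(\sigma b,\ h(b|_{\sigma b},\delta)\big),\tag{4}$$
*where $\delta$ is the diagonal section. The type formers are given by the terminal object of $C/x$, by composing $v\to w\to x$, and by the equalizer of two sections.*

*Proof.* Take $b\mapsto(\sigma b,(b|_{\sigma b},\delta))$ as the unit. Reindexing $(b|_{\sigma b},\delta)$ along a section $s$ returns $(b,s)$. Reindexing $a\in A(w)$ along a projection $w\times_xw\to w$ and then along $\delta$ returns $a$. These natural identifications are the triangle identities.

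Let $\sigma,\tau\colon B\to R$. By this adjunction, a morphism $\sigma^*\tilde R\to\tau^*\tilde R$ over $B$ amounts to its values at the objects $(b|_{\sigma b},\delta)$, that is, to morphisms $\sigma b\to\tau b$ natural in $b$. So $\sigma\mapsto\sigma^*\tilde R$ is fully faithful, which gives univalence.

Finally, the terminal object has a unique section. A section of $v\to w\to x$ is a section $s$ of $w$ together with a section of $s^*v$. A section of the equalizer of $s$ and $s'$ is an identification $s=s'$. These are the three required pullback squares. ∎

### 2.3 Gluing spans

Consider a span of categories $Y\xleftarrow{q}X\xrightarrow{p}Z$. Call $c\in X$ *closed* if $p\colon\mathrm{Hom}(x,c)\to\mathrm{Hom}(px,pc)$ is an equivalence for all $x$. Call a morphism *vertical* if $p$ inverts it. Recall that $x\to x'$ is *$q$-cartesian* if, for all $x''$, it induces an equivalence
$$\mathrm{Hom}(x'',x)\simeq\mathrm{Hom}(x'',x')\times_{\mathrm{Hom}(qx'',qx')}\mathrm{Hom}(qx'',qx).\tag{5}$$

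**Definition 2.3.** The span is a *gluing span* if:

- **(G1)** every object of $Z$ is the image of a closed object;
- **(G2)** vertical morphisms are $q$-cartesian;
- **(G3)** every morphism $y\to qx$ lifts to a vertical morphism with codomain $x$.

The lifts in (G1) are unique, because $p$ is fully faithful on closed objects. To find all closed objects, it therefore suffices to find one over each object of $Z$. The lifts in (G3) are unique by (G2).

**Lemma 2.4.**

1. *For any $\varphi\colon Z\to Y$, the span $Y\leftarrow(Y\downarrow\varphi)\to Z$ is a gluing span. Its closed objects are the invertible morphisms $y\to\varphi z$.*
2. *A pullback of gluing spans, along maps of spans preserving closed objects, is a gluing span. Its closed objects are those with closed components.*
3. *Let $Y\leftarrow X\to Z$ be a gluing span. Let $\mathcal Y,\mathcal X,\mathcal Z$ be categories indexed over $Y,X,Z$, with gluing spans $\mathcal Y(qx)\leftarrow\mathcal X(x)\to\mathcal Z(px)$ natural in $x$. Suppose that reindexing in $\mathcal X$ preserves closed objects. Then $\int\mathcal Y\leftarrow\int\mathcal X\to\int\mathcal Z$ is a gluing span, and $(x,a)$ is closed exactly when $x$ and $a$ are.*

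*Proof.* (1) The hom type from $y\to\varphi z$ to $y'\to\varphi z'$ is
$$\mathrm{Hom}(y,y')\times_{\mathrm{Hom}(y,\varphi z')}\mathrm{Hom}(z,z').$$
This is $\mathrm{Hom}(z,z')$ when $y'\to\varphi z'$ is invertible, which gives (G1). Pasting pullbacks gives (G2), and precomposition gives (G3).

(2) Hom types in a pullback are pullbacks of hom types. Hence an object with closed components is closed, and (G2) holds. The types of componentwise lifts in (G1) and (G3) are pullbacks of contractible types.

(3) Let $x$ and $a$ be closed. Every $f^*a$ is then closed, so $(x,a)$ is closed by formula (1). This gives (G1).

A morphism $(x,a)\to(x',a')$ consists of $f\colon x\to x'$ and $g\colon a\to f^*a'$, and it is vertical exactly when $f$ and $g$ are. In that case, consider the square of hom types in (5) for a test object $(x'',a'')$. It lies over the corresponding square for $f$, which is a pullback. Its fiber over $e\colon x''\to x$ is the square for $e^*g$ and $a''$, which is a pullback because $e^*g$ is vertical. This gives (G2).

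For (G3), a morphism $(y,b)\to(qx',qa')$ consists of $f_0\colon y\to qx'$ and $g_0\colon b\to f_0^*qa'$. Lift $f_0$ to a vertical $f\colon x\to x'$. Then $f_0^*qa'\simeq q(f^*a')$, so $g_0$ lifts to a vertical morphism into $f^*a'$. ∎

**Lemma 2.5.** *If the categories $Y$ and $Z$ in a gluing span have initial objects, then so does $X$. An object $x$ is then initial if and only if $qx$ and $px$ are.*

*Proof.* Take the closed object $c$ over the initial object of $Z$, and lift the morphism from the initial object of $Y$ to $qc$. This gives an object $x$ with $qx$ and $px$ initial. It remains to show that any such $x$ is initial.

Given $x'$, let $c'$ be the closed object over $px'$. The identity of $px'$ lifts to a vertical morphism $x'\to c'$. Since $qx$ is initial, (5) gives
$$\mathrm{Hom}(x,x')\simeq\mathrm{Hom}(x,c')\simeq\mathrm{Hom}(px,px')\simeq1.\qquad∎$$

## 3 Categories with higher inductive types

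We recall the definitions of [13, Section 4]. We straighten the fibrations used there and take fiberwise opposites of the metatheories, so that algebras are covariant in the signature.

**Definition 3.1.** A *limit metatheory* over a lex category $C$ is an indexed category $V$ with:

- finite limits in each $V(x)$, preserved by reindexing;
- right adjoints $\Pi_f$ to the functors $f^*$, satisfying the Beck–Chevalley condition;
- a lex universe $u$ in each $V(x)$, such that reindexing preserves $u$ and $\mathrm{Fam}$.

Morphisms are indexed functors preserving this structure.

The notion is essentially algebraic, so there is an initial limit metatheory $\mathrm{Sig}_C$ over $C$. We call its objects *signatures*; they are the limit theories over $C$ of [13]. Limit metatheories restrict along lex functors. Hence a lex functor $F\colon C\to D$ induces a unique morphism $\mathrm{Sig}_C\to\mathrm{Sig}_D\circ F$, written $t\mapsto Ft$.

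Let $\mathbf{Cat}_C(x)=\mathrm{Fun}((C/x)^{\mathrm{op}},\mathbf{Cat})$. Let $\mathbf{Cat}_F(x)$ be the category of triples $(A,B,k)$, where $A\in\mathbf{Cat}_C(x)$, $B\in\mathbf{Cat}_D(Fx)$, and $k\colon A(w)\to B(Fw)$ is natural in $w\in C/x$.

**Lemma 3.2.** *$\mathbf{Cat}_C$ is a limit metatheory with universe $\tilde R\to R$. So is $\mathbf{Cat}_F$, with universe $(\tilde R,\tilde R,F)\to(R,R,F)$ and all structure computed componentwise.*

*Proof.* Finite limits in $\mathbf{Cat}_C(x)$ are pointwise. For $f\colon y\to x$, precomposition with the adjunction between $C/y$ and $C/x$ gives
$$(\Pi_fA)(w)=A(w\times_xy).\tag{6}$$
The unit is reindexing along $w\times_xy\to w$, and the counit is reindexing along $v\to v\times_xy$ for $v\in C/y$. Lemma 2.2 applied to $C/x$ provides the universe. Formulas (4) and (6) commute with reindexing in $x$.

These adjoints, their units and counits, and the type formers involve only reindexing and finite limits in the base. Since $k$ and $F$ commute with these operations, they all lift to triples. For example, $k$ acts on $\mathrm{Fam}$ by $(w,a)\mapsto(Fw,ka)$. The remaining axioms say that certain morphisms are invertible, and this is checked on the two components. ∎

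A *semantics* of $V$ is a morphism $V\to\mathbf{Cat}_C$. It amounts to categories $\mathrm{Alg}(t)$ of *algebras*, functorial in $t$ and under reindexing, with $t$ sent to $w\mapsto\mathrm{Alg}(t|_w)$. The requirements are that $\mathrm{Alg}$ preserve finite limits, satisfy (6), send $u$ to $\tilde R\to R$, and satisfy (4). These are the four conditions of [13, Definition 4.6], where the last is phrased equivalently with the pushforward along $u$.

**Lemma 3.3.** *$\mathrm{Sig}_C$ has a unique semantics. For a lex functor $F\colon C\to D$, there is a unique family of functors*
$$F_t\colon\mathrm{Alg}(t)\to\mathrm{Alg}(Ft)$$
*that is natural in $t$, commutes with reindexing, and is given by $F$ on the universe. It is compatible with finite limits and with formulas (4) and (6).*

*Proof.* The first claim is initiality. A family as described is a universe-preserving indexed functor $\mathrm{Sig}_C\to\mathbf{Cat}_F$ lying over the two semantics. By Lemma 3.2, every such functor is a morphism of limit metatheories. The type of these families is therefore a fiber of
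$$\mathrm{Hom}(\mathrm{Sig}_C,\mathbf{Cat}_F)\to\mathrm{Hom}(\mathrm{Sig}_C,\mathbf{Cat}_C)\times\mathrm{Hom}(\mathrm{Sig}_C,\mathbf{Cat}_D\circ F),$$
which is a map between contractible types. ∎

By uniqueness, $(F'F)_t\simeq F'_{Ft}F_t$.

**Definition 3.4.** A lex category $C$ *has higher inductive types* if $\mathrm{Alg}(t)$ has an initial object for every signature $t$, and reindexing preserves these objects. A lex functor $F$ between such categories *preserves higher inductive types* if every $F_t$ preserves initial objects. These categories and functors form a subcategory $\mathbf{HIT}$ of the category of lex categories.

In [13] the semantics and the functors $F_t$ are included as data. By Lemma 3.3 this gives the same category. The next proposition settles existence and size.

**Proposition 3.5.** *Every small lex category $K$ generates a free category with higher inductive types. It is small and keeps its universal property in larger universes. In particular, taking $K=1$, this holds for the initial object of $\mathbf{HIT}$.*

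*Proof.* Consider triples consisting of a lex category $D$ under $K$, a limit metatheory $V$ over $D$, and a semantics of $V$ with initial algebras stable under reindexing. Written with fibrations in place of indexed categories, this notion is essentially algebraic: each axiom asks for universal objects or for a comparison map to be invertible. So there is a small triple that is initial in every universe.

For any triple, restriction along $\mathrm{Sig}_D\to V$ shows that $D$ has higher inductive types. Suppose that $C$ under $K$ also has them. By the initiality of $\mathrm{Sig}_C$ and Lemma 3.3, a morphism from $(C,\mathrm{Sig}_C,\mathrm{Alg})$ to the triple is just a morphism $C\to D$ in $\mathbf{HIT}$ under $K$. Thus the triples $(C,\mathrm{Sig}_C,\mathrm{Alg})$ form a coreflective full subcategory, and such a subcategory contains the initial object. ∎

**Lemma 3.6** (Induction on signatures). *Suppose given a subcategory of each $\mathrm{Sig}_C(x)$, closed under equivalences and reindexing, whose objects and morphisms we call good. Assume the following.*

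- **(I1)** *Terminal objects and pullbacks of good cospans are good. So are their projections and the morphisms induced by good cones.*
- **(I2)** *If $t$ is good, so are $\Pi_ft$ and the counit. If $s$ and $f^*s\to t$ are good, so is the transpose $s\to\Pi_ft$.*
- **(I3)** *The morphism $u$ is good. If $t$ is good, so are $\mathrm{Fam}(t)\to U$ and $\mathrm{ev}$. If $s\to U$ and $h\colon s\times_U\tilde U\to t$ are good, so is $\hat h$.*
- **(I4)** *The three type formers are good.*

*Then all signatures and all morphisms between them are good.*

*Proof.* By (I1)–(I3), the universal properties of finite limits, $\Pi_f$ and $\mathrm{Fam}$ restrict to the good subcategories. By (I4), these contain the type formers. The remaining axioms say that certain morphisms are invertible, and the inclusion reflects invertibility. So the good part is a limit metatheory and its inclusion is a morphism. By initiality, the inclusion has a section. ∎

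## 4 Higher inductive types in $\mathbf{Type}$

**Proposition 4.1.** *The category of small types has higher inductive types.*

*Proof.* For a signature $t$ over a type $x$, write $t_i$ for its reindexing to a point $i$. Call $t$ good if every $\mathrm{Alg}(t_i)$ is presentable and, for every $y\to x$, reindexing gives an equivalence
$$\mathrm{Alg}(t|_y)\simeq\Pi_{i:y}\mathrm{Alg}(t_i).\tag{7}$$
Call a morphism $s\to t$ of good signatures good if every $\mathrm{Alg}(s_i)\to\mathrm{Alg}(t_i)$ is a right adjoint. We apply Lemma 3.6.

(I1) Limits commute with limits, and $\mathbf{Pr}^R$ is closed under limits.

(I2) For $f\colon y\to x$ and $w\to x$, formulas (6) and (7) give
$$\mathrm{Alg}((\Pi_ft)|_w)\simeq\Pi_{i:w}\Pi_{j:y_i}\mathrm{Alg}(t_j).$$
At a point, the counit is a projection from a limit, and a transpose is the functor induced by a cone. Closure of $\mathbf{Pr}^R$ under limits applies again.

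(I3) We have $\mathbf{Type}/y\simeq\Pi_{i:y}\mathbf{Type}$, and likewise with sections. At a point, $u$ gives the right adjoint $\mathbf{Type}_*\to\mathbf{Type}$. If $t$ is good, (4) and (7) give
$$\mathrm{Alg}(\mathrm{Fam}(t)|_y)\simeq\int_{w\in\mathbf{Type}/y}\Pi_{i:y}\mathrm{Fun}(w_i,\mathrm{Alg}(t_i))\simeq\Pi_{i:y}\mathrm{Fam}(\mathrm{Alg}(t_i)).$$
At a point, $\mathrm{ev}$ and $\hat h$ are the functors of Lemma 2.1, which gives the remaining claims.

(I4) At a point, the type formers are
$$*\mapsto1,\qquad(X,Y)\mapsto\Sigma_{i:X}Y_i,\qquad(X,i,j)\mapsto(i=j).$$
They are corepresented by $*$, by $(1,1)$ and by $(1,*,*)$. A corepresentable functor on a cocomplete category is a right adjoint.

So every signature is good. Presentable categories have initial objects. By (7), these assemble into an initial object of $\mathrm{Alg}(t)$, which is stable under reindexing. ∎

## 5 Canonicity for higher inductive types

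**Proposition 5.1.** *Let $C$ and $D$ have higher inductive types, and let $F\colon C\to D$ be lex. Let $E=(D\downarrow F)$, with projections $q\colon E\to D$ and $p\colon E\to C$. Then $E$ has higher inductive types. A functor $H$ from an object of $\mathbf{HIT}$ to $E$ lies in $\mathbf{HIT}$ if and only if $qH$ and $pH$ do.*

*Proof.* Finite limits in $E$ are computed by $q$ and $p$. Each signature $t$ over $x\in E$ has a span
$$\mathrm{Alg}(qt)\xleftarrow{\ q_t\ }\mathrm{Alg}(t)\xrightarrow{\ p_t\ }\mathrm{Alg}(pt).$$
By Lemma 3.3, these spans are functorial and compatible with finite limits, (4) and (6).

Call $t$ good if the span of $t|_y$ is a gluing span for every $y\to x$, and reindexing between these spans preserves closed objects. Call a morphism of good signatures good if it preserves closed objects over every $y\to x$. We apply Lemma 3.6.

(I1) The span of terminal categories is a gluing span. Pullbacks are covered by Lemma 2.4(2).

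(I2) For $f\colon y\to x$, the span of $(\Pi_ft)|_w$ is the span of $t|_{w\times_xy}$. The counit acts by reindexing, and the transpose of $h$ acts by reindexing followed by $h$. Both preserve closed objects.

(I3) The span of $U$ over $y$ is $D/qy\leftarrow E/y\to C/py$. It is the comma span of the lex functor
$$F_y\colon C/py\to D/qy,\qquad c\mapsto qy\times_{Fpy}Fc.$$
By Lemma 2.4(1), it is a gluing span, and $w\to y$ is closed exactly when $qw\to qy\times_{Fpy}Fpw$ is invertible. Such morphisms are stable under pullback, under composition, and under finite limits in $E/y$.

The span of $\tilde U$ is the comma span of the functor induced by $F_y$ on objects with a section. There $(w,s)$ is closed exactly when $w$ is. Thus $u$ is good.

Let $t$ be good. By (4) and Lemma 2.4(3), the span of $\mathrm{Fam}(t)|_y$ is a gluing span whose closed objects are the pairs $(w,a)$ with $w$ and $a$ closed. This condition is stable under reindexing. The functors to be checked are
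$$(w,a)\mapsto w,\qquad(w,a,s)\mapsto s^*a,\qquad b\mapsto\big(\sigma b,\ h(b|_{\sigma b},\delta)\big),$$
with $\sigma$ and $h$ good. They preserve closed objects because $\sigma$, $h$ and reindexing do.

(I4) The type formers act by finite limits in $E/y$ and by composition, so they preserve closed objects.

So every signature is good. By Lemma 2.5, $\mathrm{Alg}(t)$ has an initial object, and an algebra is initial exactly when its images under $q_t$ and $p_t$ are. This condition is stable under reindexing, and it gives the claim about $H$. ∎

**Theorem 5.2.** *Let $C$ be initial in $\mathbf{HIT}$, and let $D$ be a category of any size with higher inductive types. The unique functor $G\colon C\to D$ preserving higher inductive types is initial among lex functors $C\to D$.*

*Proof.* Let $F\colon C\to D$ be lex and put $E=(D\downarrow F)$. A natural transformation $G\to F$ is the same as a lift of $(G,\mathrm{id})\colon C\to D\times C$ to $E$. By Proposition 5.1, every such lift lies in $\mathbf{HIT}$. So $\mathrm{Nat}(G,F)$ is the fiber over $(G,\mathrm{id})$ of
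$$\mathrm{Hom}_{\mathbf{HIT}}(C,E)\to\mathrm{Hom}_{\mathbf{HIT}}(C,D)\times\mathrm{Hom}_{\mathbf{HIT}}(C,C).$$
Both sides are contractible, and hence so is the fiber. ∎

**Theorem 5.3** (Canonicity). *If $C$ is initial in $\mathbf{HIT}$, then $\Gamma\colon C\to\mathbf{Type}$ preserves higher inductive types.*

*Proof.* Propositions 3.5 and 4.1 give a functor $G\colon C\to\mathbf{Type}$ preserving higher inductive types. It is the initial lex functor by Theorem 5.2. So is $\Gamma$, by (2). Hence $\Gamma\simeq G$. ∎

The proof is now complete. The variants of canonicity in [13] for categories with further structure can also be recovered.

**Corollary 5.4.** *Let $C$ and $D$ have higher inductive types. Among lex functors $C\to D$, those in $\mathbf{HIT}$ are closed under retracts.*

*Proof.* Let $\eta\colon C\to C'$ be free on the underlying lex category of $C$, and let $\varepsilon\colon C'\to C$ in $\mathbf{HIT}$ extend the identity. Let $G\colon C'\to D$ be in $\mathbf{HIT}$ and let $F'\colon C'\to D$ be lex. The fiber description in the proof of Theorem 5.2, together with freeness, gives $\mathrm{Nat}(G,F')\simeq\mathrm{Nat}(G\eta,F'\eta)$. So free extension $F\mapsto\bar F$ is a fully faithful left adjoint to restriction of lex functors along $\eta$.

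Its counit gives a morphism $\bar F\to F\varepsilon$, natural in $F$, which is invertible exactly when $F\varepsilon$ lies in $\mathbf{HIT}$. This holds exactly when $F$ does, since the initial algebra for $t$ is the image under $\varepsilon$ of the one for $\eta t$. Invertible morphisms are closed under retracts. ∎

Suppose that $C$ is initial among categories with higher inductive types and some further structure, such as local cartesian closure. Suppose also that $(\mathbf{Type}\downarrow\Gamma)$ has that structure and that $p$ preserves it. Then $p$ has a section $H$ in $\mathbf{HIT}$, and (2) makes $\Gamma$ a retract of $qH$. Corollary 5.4 thus yields [13, Theorem 6.8] as well.
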